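\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\begin{flushleft}\Large\textbf{Global Dynamics of Interacting Holographic Dark
Energy: Sharp Conditions for a Solution of the Coincidence Problem}\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Holographic dark energy, cut off at the future event horizon, is coupled to dark
matter through $Q=\gamma H\rho_m^\alpha\rho_D^\beta$ or
$Q=\gamma\rho_m^\alpha\rho_D^\beta$, with a dimensionful constant $\gamma>0$. We
find exactly those parameters for which every solution, with any amount of baryons
and radiation, tends to a de Sitter state with $\rho_m/\rho_D=(1-c^2)/c^2$. For the
first coupling this state gives way to a unique attracting limit cycle. For the
second, global attraction is lost strictly before local stability, and the exact
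threshold for a big rip is obtained. In particular, for $c<1$ an arbitrarily weak
coupling $\gamma\rho_m\rho_D$ removes the big rip for all initial data.\\
Keywords: Holographic dark energy, Global stability, Limit cycle, Big rip.
\end{abstract}
{\small\noindent PACS: 95.35.+d, 95.36.+x, 98.80.-k}

\section{Introduction}

Distant supernovae show that the cosmic expansion is accelerating
\cite{Riess,Perlmutter}. The dark energy (DE) held responsible and the dark matter
(DM) have similar densities today, although they are expected to dilute at very
different rates. This is the coincidence problem. An exchange of energy between the
two would ease it if the exchange drove their ratio to a value of order one,
whatever the initial state. That is a requirement on the whole phase space, and
linearization cannot decide it.

In the holographic DE (HDE) model \cite{Cohen,Li} the density is tied to an infrared
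length $L$ by
\begin{equation}\label{hde}
\rho_D=\frac{3c^2M_p^2}{L^2},
\end{equation}
where $c>0$ is a constant. Following Li \cite{Li}, $L$ is the future event horizon,
\begin{equation}\label{hor}
L=a\int_t^{t_f}\frac{dt}{a},
\end{equation}
and $t_f\le\infty$ is the end of the expansion. Without interaction, $c<1$ leads to a
big rip. Interactions with a dimensionless coupling can avert the rip if the coupling
is large enough \cite{LLW,Revisit}. The critical points of interacting HDE have been
examined many times; see for instance \cite{Karwan,Mahata,Mishra}.

Ma, Gong and Chen \cite{MGC} introduced the interaction
$\gamma\rho_m^\alpha\rho_D^\beta$ into HDE. From numerical solutions near their best
fit, which has $\gamma<0$, they concluded that weak coupling leaves the big rip in
place. Biswas, Mazumder and Chakraborty \cite{BMC} studied the phase planes of
$3b^2H(\rho_m+\rho_D)$ and $\gamma\rho_m\rho_D$. For the latter they found a critical
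point with $\Omega_D=c^2$, classified it as a saddle, and arrived at a partial solution
of the coincidence problem. Outside holography, product interactions are known to give
Lotka--Volterra dynamics and periodic solutions \cite{Lip,Perez}. We know of no global
classification for HDE with such interactions.

We treat two families, with $\gamma>0$ and real $\alpha,\beta$:
\[
\text{(a)}\quad Q=\gamma H\rho_m^\alpha\rho_D^\beta\quad(\alpha+\beta\ne1),\qquad
\text{(b)}\quad Q=\gamma\rho_m^\alpha\rho_D^\beta\quad(\alpha+\beta\ne\tfrac32).
\]
The excluded exponents are those for which $\gamma$ is dimensionless. For each family
we give a necessary and sufficient condition for all solutions to approach a finite
nonzero density ratio, and we describe how this property is lost. The conclusions are
Results \ref{R1} and \ref{R2}, at the ends of Sections 3 and 4. One special case
corrects \cite{BMC}: the point described there as a saddle attracts every solution.

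Our method is to bring the equations to the form of a predator--prey system. We then
adapt the Lyapunov functions of Hsu \cite{Hsu} and of Ardito and Ricciardi \cite{AR},
and the reduction to Li\'enard form used by Kuang and Freedman \cite{KF}.

\section{Basic Equations}

Consider an expanding flat FRW universe, in units with $M_p=1$. Besides dust-like DM
and HDE it may contain uncoupled baryons, $\rho_b\propto a^{-3}$, and radiation,
$\rho_r\propto a^{-4}$. The equations are
\begin{gather}
3H^2=\rho_m+\rho_D+\rho_b+\rho_r,\qquad \dot L=HL-1,\label{fried}\\
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_D+3H(1+\omega_D)\rho_D=-Q.\label{cons}
\end{gather}
In view of (\ref{hde}), the last equation only determines $\omega_D$. A \emph{solution}
starts from data with $\rho_m,\rho_D>0$ and $\rho_b,\rho_r\ge0$, and is continued as
far as possible into the future.

Define a time $\tau$ by $d\tau=dt/L$, with $\tau=0$ initially, and write a prime for
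$d/d\tau$. From (\ref{fried}), $d(L/a)/dt=-1/a$ and $L/a\propto e^{-\tau}$. It is
known that $L$ is the horizon (\ref{hor}) exactly when $L/a\to0$ at the end of the
expansion \cite{KLL,Yerokhin,Kumar}. Here this means that the solution exists for all
$\tau\ge0$. We call such a solution \emph{admissible}.

Put
\[
u=e^x=\frac{\rho_m}{\rho_D},\qquad v_{b,r}=\frac{\rho_{b,r}}{\rho_D},\qquad
v=v_b+v_r,\qquad \ell=HL=c\sqrt{1+u+v}.
\]
For any interaction, with $X=QL/\rho_m$,
\begin{equation}\label{gen}
x'=X-\ell-2,\quad (\ln L)'=\ell-1,\quad
v_b'=-(\ell+2)v_b,\quad v_r'=-(2\ell+2)v_r .
\end{equation}
So $v$ decreases at least as fast as $e^{-2\tau}$, and
\begin{equation}\label{eta}
\ell=h(x)+\eta,\qquad h=c\sqrt{1+e^x},\qquad 0\le\eta\le\tfrac c2\,v(0)e^{-2\tau}.
\end{equation}
The function $h$ increases from $c$ to $\infty$, with $h_x=(h^2-c^2)/2h$.

Let $\delta=1$ in case (a) and $\delta=0$ in case (b), and set
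\[
\epsilon=\alpha-1,\qquad k=2(\alpha+\beta)+\delta-3\ne0,\qquad
z=e^y=\gamma(3c^2)^{\alpha+\beta-1}L^{-k}.
\]
Then $X=\ell^\delta ze^{\epsilon x}$, and
\begin{equation}\label{full}
x'=\ell^\delta ze^{\epsilon x}-\ell-2,\qquad y'=k(1-\ell).
\end{equation}
The magnitude of $\gamma$ has dropped out. On the invariant plane $v=0$,
\begin{equation}\label{plane}
x'=g(x)\,[z-\Phi(x)],\qquad y'=-k(h-1),\qquad
g=h^\delta e^{\epsilon x},\quad \Phi=\frac{h+2}{g}.
\end{equation}
The limit set of any bounded solution is a compact invariant set of (\ref{plane}).

\paragraph{The critical point.}
There is no critical point if $c\ge1$. If $c<1$ there is exactly one,
\begin{equation}\label{P}
P:\qquad h=1,\qquad u_*=e^{x_*}=\frac{1-c^2}{c^2},\qquad z_*=e^{y_*}=3u_*^{-\epsilon}.
\end{equation}
It is a de Sitter universe with $\Omega_D\equiv\rho_D/3H^2=c^2$, and it is the only
invariant subset of the line $x=x_*$ in the plane. Write $g\Phi_x=n(h)$. Then
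\begin{equation}\label{n}
\text{(a)}\ \ n=\frac{c^2}{h^2}-1-\epsilon(h+2),\qquad
\text{(b)}\ \ n=\frac{h^2-c^2}{2h}-\epsilon(h+2).
\end{equation}
Note that $n$ is strictly convex in case (a) and strictly concave in case (b).
The Jacobian of (\ref{plane}) at $P$ is
\begin{equation}\label{J}
J=\begin{pmatrix}-n(1)&3\\-\frac k2(1-c^2)&0\end{pmatrix},\qquad
\operatorname{tr}J=-n(1),\qquad \det J=\tfrac32k(1-c^2).
\end{equation}
Baryons and radiation add the eigenvalues $-3$ and $-4$.

Suppose that $x$ stays bounded along a solution. Then $y'$ is bounded, so the solution
is admissible. Moreover $y$ is bounded. Otherwise $z$ would be very large, or very
small, on arbitrarily long intervals, and on these $x'\ge1$ or $x'\le-1$. If $x$
converges, the boundedness of $y$ forces $\ell\to1$, and the limit set is $P$.

Hence $u$ has a finite nonzero limit only if $c<1$ and the solution tends to $P$. For
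$k<0$ the point $P$ is a saddle and attracts only a set of measure zero. From now on we
therefore take
\[
0<c<1,\qquad k>0 .
\]

\paragraph{Monotone functions.}
Let $G=k(h-1)/g$. For real $\lambda$ define, in the manner of \cite{AR},
\begin{equation}\label{V}
V_\lambda=z^\lambda\psi(x)+R(z),\qquad \psi=\int_{x_*}^xG\,dx,\qquad
R=\int_{z_*}^z\zeta^{\lambda-1}(\zeta-z_*)\,d\zeta .
\end{equation}
This function vanishes at $P$ and is positive elsewhere. Along (\ref{plane}),
\begin{equation}\label{dV}
\begin{split}
V_\lambda'&=-kz^\lambda(h-1)F_\lambda(x),\\
F_\lambda&=\Phi-z_*+\lambda\psi=\int_{x_*}^x\frac{n(h)+\lambda k(h-1)}{g}\,dx .
\end{split}
\end{equation}
LaSalle's invariance principle now gives two criteria for the plane system.
\begin{itemize}
\item[(S)] If $n+\lambda k(h-1)>0$ for all $h>c$, $h\ne1$, then $V_\lambda'<0$ off the
line $x=x_*$. So $P$ is stable and attracts every forward bounded orbit.
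\item[(U)] If the opposite strict inequality holds, $P$ is the only forward bounded
orbit. Indeed, any other would have to tend to $P$ while $V_\lambda>0$ increases.
\end{itemize}

\paragraph{Closed orbits.}
We use Zhang's theorem \cite{Zhang} in the following form. Consider
\begin{equation}\label{lien}
\frac{d\xi}{d\sigma}=-\varphi(\chi)-F(\xi),\qquad \frac{d\chi}{d\sigma}=G(\xi),
\end{equation}
where $\varphi,F,G$ are $C^1$ and vanish at $0$. Assume that $\xi G>0$ for $\xi\ne0$,
$\int_0^{\pm\infty}G\,d\xi=\infty$, $\varphi_\chi>0$ and $\varphi(\pm\infty)=\pm\infty$.
If $F_\xi/G$ is strictly increasing on $\xi<0$ and on $\xi>0$, then there is at most
one limit cycle, and it is stable.

The conditions at infinity may be dropped. Any two cycles lie in a bounded rectangle,
and outside it $\varphi$ and $G$ can be altered while $F_\xi/G$ is kept fixed. Also,
(\ref{plane}) is analytic, so its closed orbits are isolated when $P$ is a hyperbolic
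sink or source.

Taking $\xi=x-x_*$, $\chi=\mp(y-y_*)$ and $d\sigma=\pm g\,d\tau$ turns (\ref{plane})
into (\ref{lien}), with $\varphi=\pm z_*(1-e^{\mp\chi})$ and $F=\pm(\Phi-z_*)$. Hence
\[
\frac{F_\xi}{G}=\pm\frac1k\left[\frac{n(1)}{h-1}+\frac{n(h)-n(1)}{h-1}\right].
\]
The difference quotient increases when $n$ is convex and decreases when $n$ is concave.
Use the upper signs in case (a) and the lower signs, which reverse time, in case (b).
This proves:
\begin{itemize}
\item[(C)] In case (a) with $n(1)<0$ there is at most one closed orbit, and it is
attracting. In case (b) with $n(1)>0$ there is at most one, and it is repelling.
\end{itemize}

\section{Detailed Calculations for $Q=\gamma H\rho_m^\alpha\rho_D^\beta$}

Here $k=2(\alpha+\beta-1)$ and $n(1)=2+c^2-3\alpha$.

\paragraph{Boundedness for $\alpha<1$.}
Baryons and radiation are included in this step. Let $p=1-\alpha>0$ and $Y=ze^{-px}$.
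Equation (\ref{full}) gives
\begin{equation}\label{Y}
x'=\ell(Y-1)-2,\qquad (\ln Y)'=k+2p-\ell\,[k+p(Y-1)].
\end{equation}
Since $\ell>c$, $Y$ decreases whenever it is large, so $Y\le Y_1$ for some constant
$Y_1$. If $z>Y_1e^{px_*}$, then $x>x_*$, so $\ell>1$ and $z$ decreases. Thus
$z\le z_1$. If $z_1e^{-px}<1$, then $x'<-2$. Thus $x\le x_1$ for some $x_1>x_*$, and
$\ell\le\ell_1$. Both $x'$ and $y'$ are now bounded, so the solution is admissible.

For the lower bounds fix $x_0<x_*$. By (\ref{eta}) there is a time $\tau_0$ after which
$\ell<1$ whenever $x\le x_0$. Put $z_0=\min\{z(\tau_0),e^{px_0}\}$, and consider a
maximal interval after $\tau_0$ on which $z<z_0$. On it, $x\ge x_0$ implies $Y<1$ and
$x'<-2$. So $x$ is below $x_0$ after a time at most $(x_1-x_0)/2$. It stays there for
the rest of the interval, during which $z$ grows. Therefore
\[
z\ge z_0\,e^{-k\ell_1(x_1-x_0)/2}\qquad(\tau\ge\tau_0).
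\]
Finally, (\ref{Y}) gives $x'>0$ when $x$ is sufficiently negative. Hence every solution
is bounded.

\paragraph{The attractor in the plane.}
Let $\alpha\le(2+c^2)/3$, so that $n(1)\ge0$. Choose $\lambda k=-n_h(1)$. By strict
convexity,
\[
n(h)+\lambda k(h-1)>n(1)\ge0\qquad(h\ne1).
\]
By (S) and boundedness, $P$ is stable and attracts the whole plane.

Let $(2+c^2)/3<\alpha<1$. Then $P$ is a source in the plane. By the
Poincar\'e--Bendixson theorem \cite{Perko}, the limit set of every other orbit is a
closed orbit. By (C) there is exactly one closed orbit $\Gamma$, and it is attracting.

\paragraph{Baryons and radiation.}
Let $K$ denote $P$ in the first range of $\alpha$ and $\Gamma$ in the second. In the
second range, leave aside the solutions that tend to $P$. They form its stable
manifold, which has dimension two in the four-dimensional space $(x,y,v_b,v_r)$.

The limit set of any remaining solution is closed, invariant, and contains a point of
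the basin of $K$. It therefore contains $K$. So the solution comes arbitrarily close to
$K$, at times when $v$ is arbitrarily small. Being asymptotically stable in the plane,
$K$ has a smooth strict Lyapunov function \cite{Wilson}. Each small level set of this
function is compact and is crossed strictly inwards. The same is true for all
sufficiently small $v$, and $v$ decreases. The solution is thus eventually trapped
inside each such level set, and it tends to $K$.

\paragraph{The range $\alpha\ge1$.}
Now $n<0$ for all $h>c$, so (U) holds with $\lambda=0$. If $x$ is bounded on a
solution, so is $y$, by Section 2. The limit set then consists of bounded orbits of the
plane, so it is $P$. We have proved the following.

\begin{result}\label{R1}
Let $Q=\gamma H\rho_m^\alpha\rho_D^\beta$ with $\gamma>0$, $\alpha+\beta>1$ and $c<1$.
Allow any amount of baryons and radiation.
\begin{itemize}
\item[(i)] If $\alpha\le(2+c^2)/3$, every solution is admissible and tends to $P$.
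\item[(ii)] If $(2+c^2)/3<\alpha<1$, every solution is admissible and there is exactly
one closed orbit $\Gamma$. All solutions tend to $\Gamma$, except those on the stable
manifold of $P$, which has codimension two.
\item[(iii)] If $\alpha\ge1$, then $\ln(\rho_m/\rho_D)$ is unbounded on every solution
off that manifold.
\end{itemize}
If instead $c\ge1$ or $\alpha+\beta<1$, the data for which $\rho_m/\rho_D$ has a finite
nonzero limit have measure zero.
\end{result}

On $\Gamma$ the densities and $H$ are periodic in cosmic time. Since $\oint y'd\tau=0$,
we have $\oint h\,d\tau=\oint d\tau$. Using $d\ln a=h\,d\tau$ and
$\sqrt{\Omega_D}=c/h$, we find
\begin{equation}\label{avg}
\frac{\oint\sqrt{\Omega_D}\;d\ln a}{\oint d\ln a}=c .
\end{equation}
So the value taken at $P$ survives as an exact average over e-folds.

\section{Detailed Calculations for $Q=\gamma\rho_m^\alpha\rho_D^\beta$}

Here $k=2(\alpha+\beta)-3$ and $n(1)=\frac12(1-c^2)-3\epsilon$. By (\ref{J}), $P$ is a
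hyperbolic sink exactly when $\epsilon<(1-c^2)/6$. The global behaviour also involves
\begin{equation}\label{Delta}
\begin{split}
\nu&=\frac{\epsilon(2+c)}{1-c},\\
\Delta&=(1-c)(k-\nu)=(1-c)(2\beta-1)-3c(\alpha-1).
\end{split}
\end{equation}

\paragraph{Convergence for $\alpha\le1$.}
This step does not need a power law. Let $Q(\rho_m,\rho_D)>0$ be any $C^1$ function
with the following properties.
\begin{itemize}
\item[(M)] The rate $Q/\rho_m$ is non-increasing in $\rho_m$, and
$\rho_D^{-3/2}Q(u_*\rho_D,\rho_D)$ increases strictly from $0$ to $\infty$ with $\rho_D$.
\end{itemize}
The power laws with $\alpha\le1$ and $k>0$ satisfy (M). Put $s=-\ln L$. Then $X(x,s)$ is
non-increasing in $x$, and $X_*(s)=X(x_*,s)$ increases strictly through the value $3$ at
some $s_*$. The point $P$ is now $(x_*,s_*)$. Following the pattern of \cite{Hsu}, let
\[
U=\int_{x_*}^x(h-1)\,dx+\int_{s_*}^s(X_*-3)\,ds .
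\]
This function is non-negative and has compact sublevel sets. From (\ref{gen}),
\begin{equation}\label{dU}
\begin{split}
U'&=-(h-1)^2+(h-1)(X-X_*)-\eta\,(h+X_*-4)\\
&\le-(h-1)^2+4\eta .
\end{split}
\end{equation}
As $\eta$ is integrable, $U$ is bounded. So the solution is bounded and admissible, and
$\int(h-1)^2d\tau<\infty$. The integrand has a bounded derivative and hence tends to
zero. The limit set is an invariant subset of the line $x=x_*$, so it is $P$.

\paragraph{Convergence for $0<\epsilon\le(1-c)/6$ and $\Delta\ge0$.}
Take $\lambda=-\nu/k$ in (\ref{V}). Since $\epsilon+\nu=3\epsilon/(1-c)$, we have the
factorization
\begin{equation}\label{fact}
n(h)-\nu(h-1)=(h-c)\left[\frac12-\frac{3\epsilon}{1-c}+\frac{c}{2h}\right]>0 .
\end{equation}
Thus $(h-1)F_\lambda>0$ for $x\ne x_*$. The condition $\Delta\ge0$ gives
$-1\le\lambda<0$, so $R\to\infty$ as $z\to0$ and as $z\to\infty$. Also $\psi\to\infty$
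as $x\to\pm\infty$, because $0<\epsilon<1/2$. Hence $V=V_\lambda$ has compact sublevel
sets.

Baryons and radiation add the term $-\eta(V_x+kV_y)$ to $V'$, where
\[
-V_x-kV_y=z^\lambda\,[-G+\nu\psi+k(z_*-z)].
\]
We have $G\ge0$ for $x\ge x_*$, and $-G/\psi\to\epsilon$ as $x\to-\infty$. So
$-G\le C(1+\psi)$, where $C$ denotes a constant that may change from line to line.
Also $z^\lambda\le C(1+R)$, since $R\sim z_*z^\lambda/|\lambda|$ as $z\to0$. It follows
that
\begin{equation}\label{gron}
V'\le-kz^\lambda(h-1)F_\lambda+C\eta\,(1+V).
\end{equation}
By Gronwall's inequality $V$ is bounded, so the solution is bounded and admissible.
Integrating (\ref{gron}) gives $\int z^\lambda(h-1)F_\lambda\,d\tau<\infty$. As before,
$x\to x_*$ and the solution tends to $P$.

\paragraph{The big rip.}
From (\ref{full}), $X=ze^{\epsilon x}$ obeys
\begin{equation}\label{dX}
(\ln X)'=\Delta-(k+\epsilon)(\ell-c)+\epsilon X .
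\end{equation}
Suppose $\Delta<0$, which forces $\epsilon>0$. The open set
$X<\min\{1,|\Delta|/2\epsilon\}$ is then forward invariant, and on it $x'<-1$.
Solutions in this set are admissible, with $u\to0$ and $\ell\to c$. Therefore
$\dot L\to-(1-c)$, the time $t_f$ is finite, and
\[
H\sim\frac{c}{(1-c)(t_f-t)} .
\]
This is a big rip.

Suppose next that $\Delta\ge0$. We claim that $z\to\infty$ is impossible on an
admissible solution. Assume that it happens. For each $x_0<x_*$ we then have $x'\ge1$
on $x_0\le x\le x_*$ at all late times. If $x\ge x_0$ at one such time, $x$ eventually
stays above $x_*$, where $z$ decreases. This is a contradiction, so $x\to-\infty$ and
$\ell\to c$. In particular $X$ cannot tend to infinity, which already excludes
$\epsilon\le0$.

If $\epsilon>0$ and $X\ge1$ at a sufficiently late time, (\ref{dX}) gives $X\to\infty$.
So eventually $X<1$ and $x'<-1$. Then $\ell-c\le c(u+v)/2$ is integrable, and
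(\ref{dX}) bounds $\ln X$ from below. Hence $\int X\,d\tau=\infty$, and (\ref{dX}) gives
$X\to\infty$ after all. This proves the claim.

If $t_f$ is finite, (\ref{hor}) gives $L\le t_f-t$ and so $z\to\infty$. Thus for
$\Delta\ge0$ every admissible solution lasts for an infinite time.

\paragraph{Escaping orbits for $\epsilon>(1-c)/6$.}
This inequality is equivalent to $\nu>\frac12-\epsilon$. Assume also
$k>\frac12-\epsilon$, that is $3\alpha+2\beta>\frac92$. This is automatic when
$\Delta\ge0$. We can then choose $\mu<\min\{k,\nu\}$ and $\theta>0$ such that
\begin{equation}\label{mu}
\mu-\theta>\max\{0,\tfrac12-\epsilon\},\qquad \mu\,\frac{1-c}{2+c}+\theta<\epsilon .
\end{equation}
Define positive functions $A(x)$, $B(x)$ and $W(x,y)$ by
\[
\frac{A_x}{A}=\mu\,\frac{h-1}{h+2}-\theta,\qquad B=2+\tanh x,\qquad
W=z^{-\mu/k}(A+zB).
\]
By (\ref{mu}), $A_x/A$ tends to $\mu-\theta>0$ as $x\to\infty$, and to a number in
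$(-\epsilon,0)$ as $x\to-\infty$. So $A\to\infty$ at both ends. Since $0<\mu/k<1$, the
sublevel sets of $W$ are compact. Along (\ref{plane}),
\begin{equation}\label{dW}
\begin{split}
W'&=z^{-\mu/k}\left[\theta(h+2)A+E(x)\,z+B_xe^{\epsilon x}z^2\right],\\
E&=A_xe^{\epsilon x}-(h+2)B_x-(k-\mu)(h-1)B .
\end{split}
\end{equation}
The first and last terms in the bracket are positive. As $x\to\infty$, the term
$A_xe^{\epsilon x}$ grows at the exponential rate $\mu-\theta+\epsilon>\frac12$, which is
faster than $h$, so $E\to\infty$. As $x\to-\infty$ that term tends to zero, and
$E\to(k-\mu)(1-c)>0$. Thus $W'>0$ outside a strip of bounded $x$. Within the strip,
$W'>0$ for small $z$ and for large $z$.

Consequently there is an $M>W(P)$ such that $W'>0$ wherever $W\ge M$. The region $W>M$
is forward invariant, and no orbit in it tends to $P$. Since the set $W=M$ is compact,
this remains true for sufficiently small $v(0)>0$.

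\paragraph{The rest of the phase plane.}
Keep the assumptions of the last paragraph and let $v=0$. By (\ref{dW}) all backward
orbits are bounded, and $W\to\infty$ on each unbounded forward orbit.

If $\epsilon<(1-c^2)/6$, then $P$ is a sink, and the Poincar\'e--Bendixson theorem in
reversed time yields a closed orbit. By (C) it is unique and repelling. The same theorem
in forward time shows that the orbits inside it tend to $P$ and that those outside are
unbounded. If $\epsilon\ge(1-c^2)/6$, then $n(1)\le0$, and strict concavity gives (U)
with $\lambda k=-n_h(1)$. Every orbit except $P$ is then unbounded.

Suppose in addition that $\Delta\ge0$ and $\epsilon<1/2$, and take an unbounded orbit.
Since $\Phi\to\infty$ as $x\to\infty$, an upper bound on $z$ gives one on $x$. As
$y'<k$, the orbit is admissible. It cannot remain in $x\le x_*$. There $z$ would increase
to a finite limit, by the claim above, so $W\to\infty$ would force $x\to-\infty$ and
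$y'\to k(1-c)>0$. Nor can it remain in $x\ge x_*$. There $z$ would decrease and $x$ would
be bounded, so $W\to\infty$ would force $z\to0$ and eventually $x'<-1$.

The orbit therefore crosses $x=x_*$ at arbitrarily late times, alternately with $z>z_*$
and $z<z_*$. Between crossings it meets the line $z=z_*$, and at these meetings
$|x|\to\infty$ with alternating sign. Together with Section 2, these steps prove the
following.

\begin{result}\label{R2}
Let $Q=\gamma\rho_m^\alpha\rho_D^\beta$ with $\gamma>0$ and $\alpha+\beta\ne3/2$.
\begin{itemize}
\item[(i)] The ratio $\rho_m/\rho_D$ has a finite nonzero limit on every solution if and
only if
\begin{equation}\label{main}
c<1,\qquad \alpha+\beta>\frac32,\qquad
\alpha\le1+(1-c)\min\left\{\frac16,\ \frac{2\beta-1}{3c}\right\}.
\end{equation}
In that case every solution, with any amount of baryons and radiation, is admissible and
tends to the de Sitter state $P$. For $c<1$ the same conclusion holds for every
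interaction satisfying (M).
\item[(ii)] For $c<1$ and $\alpha+\beta>3/2$, an admissible solution with $t_f<\infty$
exists if and only if $3c(\alpha-1)>(1-c)(2\beta-1)$. An open set of data then ends in a
big rip.
\item[(iii)] Let $c<1$, $\alpha+\beta>3/2$, $3\alpha+2\beta>9/2$ and $v=0$. If
\[
\frac{1-c}{6}<\alpha-1<\frac{1-c^2}{6},
\]
there is exactly one closed orbit. It is repelling and bounds the basin of $P$. If
$\alpha-1\ge(1-c^2)/6$, no other orbit tends to $P$. In both ranges, if $\Delta\ge0$ and
$\alpha<3/2$, every orbit that is neither closed nor convergent to $P$ lasts for ever,
with $\liminf u=0$ and $\limsup u=\infty$.
\end{itemize}
\end{result}

The interaction $\gamma\rho_m\rho_D$ satisfies (\ref{main}) for every $c<1$. Its
attractor is the point $\Omega_D=c^2$, $H=1/(\gamma c^2)$ found in \cite{BMC}. By
(\ref{J}), the eigenvalues per e-fold are
\begin{equation}\label{eig}
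-\frac{1-c^2}{4}\pm\frac i4\sqrt{(1-c^2)(23+c^2)},
\end{equation}
so it is a stable focus. The saddle in \cite{BMC} comes from a sign error: the first line
of their Eq.~(27) is the negative of the linearization of their Eq.~(22).

\section{Discussion}

For both families we have found exactly when the final ratio of DM to DE is finite,
nonzero and independent of the initial state. The ratio is then $(1-c^2)/c^2$, whatever
the values of $\gamma$, $\alpha$ and $\beta$. By contrast, $Q=3b^2H(\rho_m+\rho_D)$ has a
de Sitter point only for the tuned value $b^2=1-c^2$ \cite{BMC}.

The mechanism is a feedback through the horizon. When DE dominates and $c<1$, the horizon
shrinks and $\rho_D$ grows. For $k>0$ this strengthens the interaction relative to the
expansion, and DM is replenished. In the ranges (\ref{main}) and Result \ref{R1}(i)--(ii),
the big rip is therefore absent however small the positive coupling is. The weak-coupling
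conclusion of \cite{MGC} thus does not extend to $\gamma>0$ in the range (\ref{main}).

The two families lose their attractor in opposite ways, according to the convexity of $n$.
With the factor $H$, a stable cycle takes over, and the coincidence recurs for ever with
an amplitude that does not depend on the initial data. Without it, there is a range of
exponents in which $P$ is linearly stable but an open set of solutions never approaches it.

These results concern the future of the homogeneous background and do not address
perturbations or observational constraints. The best-fit values $\alpha=0.69$,
$\beta=0.98$, $c=0.81$ of \cite{MGC} satisfy (\ref{main}), but that fit mildly prefers
$\gamma<0$, which we have not treated. The final Hubble rate is still set by $\gamma$.
Also, by (\ref{eig}) the damping for $\gamma\rho_m\rho_D$ takes $4/(1-c^2)$ e-folds. A
ratio of order one is thus the fate of every solution in this model, but it does not
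follow that the present universe has already settled to it.

\begin{thebibliography}{99}
\bibitem{Riess} A. G. Riess et al., Astron. J. \textbf{116} (1998) 1009.
\bibitem{Perlmutter} S. Perlmutter et al., Astrophys. J. \textbf{517} (1999) 565.
\bibitem{Cohen} A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Rev. Lett. \textbf{82}
(1999) 4971.
\bibitem{Li} M. Li, Phys. Lett. B \textbf{603} (2004) 1, arXiv:hep-th/0403127.
\bibitem{LLW} M. Li, C. Lin and Y. Wang, JCAP \textbf{05} (2008) 023, arXiv:0801.1407.
\bibitem{Revisit} Z. Zhang et al., \emph{Revisit of the interaction between holographic
dark energy and dark matter}, arXiv:1204.6135.
\bibitem{Karwan} K. Karwan, \emph{The coincidence problem and interacting holographic dark
energy}, arXiv:0801.1755.
\bibitem{Mahata} N. Mahata and S. Chakraborty, \emph{A dynamical system analysis of
holographic dark energy models with different IR cutoff}, arXiv:1511.07955.
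\bibitem{Mishra} S. Mishra and S. Chakraborty, \emph{Stability analysis of an interacting
holographic dark energy model}, arXiv:2005.06296.
\bibitem{MGC} Y.-Z. Ma, Y. Gong and X. Chen, \emph{Couplings between holographic dark
energy and dark matter}, Eur. Phys. J. C (2010), arXiv:0901.1215.
\bibitem{BMC} R. Biswas, N. Mazumder and S. Chakraborty, \emph{Interacting holographic dark
energy model as a dynamical system and the coincidence problem}, arXiv:1106.4626.
\bibitem{Lip} S. Z. W. Lip, Phys. Rev. D \textbf{83} (2011) 023528, arXiv:1009.4942.
\bibitem{Perez} J. Perez, A. F\"uzfa, T. Carletti, L. M\'elot and L. Guedezounme,
\emph{The Jungle Universe}, arXiv:1306.1037.
\bibitem{Hsu} S.-B. Hsu, Math. Biosci. \textbf{39} (1978) 1.
\bibitem{AR} A. Ardito and P. Ricciardi, J. Math. Biol. \textbf{33} (1995) 816.
\bibitem{KF} Y. Kuang and H. I. Freedman, Math. Biosci. \textbf{88} (1988) 67.
\bibitem{KLL} H.-C. Kim, J.-W. Lee and J. Lee, \emph{Causality problem in a holographic dark
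energy model}, arXiv:1208.3729.
\bibitem{Yerokhin} D. A. Yerokhin, \emph{Phantom-divide crossing in Barrow--Tsallis
holographic dark energy with a scale-dependent Barrow exponent}, arXiv:2607.26089.
\bibitem{Kumar} P. Suresh Kumar, B. D. Pandey, U. K. Sharma and Pankaj, \emph{When the
future decides the present: a consistency test for holographic dark energy with
generalised entropies}, arXiv:2611.35025.
\bibitem{Zhang} Zhang Zhifen, \emph{Proof of the uniqueness theorem of limit cycles of
generalized Li\'enard equations}, Appl. Anal. \textbf{23} (1986) 63.
\bibitem{Perko} L. Perko, \emph{Differential Equations and Dynamical Systems}, Springer,
New York (1991).
\bibitem{Wilson} F. W. Wilson, Trans. Amer. Math. Soc. \textbf{139} (1969) 413.
\end{thebibliography}

\end{document}
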